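# Critical Ising correlations on a torus: a short proof by test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktaroglu and Izyurov proved that the spin correlations of the critical Ising model on a torus converge to the theta-function formulas of Di Francesco, Saleur and Zuber. We give a short, self-contained proof for all tori, all even numbers of spins and all four sectors, with the exact constant. We pair the unnormalised fermionic observable with an explicit approximate solution of its linear equation. The only estimate needed on the observable is the triangle inequality. The same argument gives the limit of the correlations with two fermions, with a rate.

## 1. Introduction

### The theorem

We work in lattice units. Call the points of $(1+i)\mathbb Z[i]$ *primal* and the other points of $\mathbb Z[i]$ *dual*. Each class forms a square lattice with edges of length $\sqrt2$. Let $\Lambda=\mathbb Z\omega_1+\mathbb Z\omega_2$, where the primal vectors $\omega_1,\omega_2$ depend on a parameter $N\to\infty$, and $(\omega_1/N,\omega_2/N)$ converges to a positively oriented basis of the plane.

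Let $\langle\cdot\rangle$ be the expectation for the Ising model on the primal vertices of $\mathbb C/\Lambda$ at $\beta=\frac12\log(1+\sqrt2)$. For a list $v=(v_1,\dots,v_n)$ of primal vertices and a set $\gamma$ of dual edges, put

$$\sigma_v=\sigma_{v_1}\cdots\sigma_{v_n},\qquad \mu_\gamma=\exp\Big(-2\beta\sum_{xx'\text{ crossing }\gamma}\sigma_x\sigma_{x'}\Big).$$

Sets of edges are added modulo 2. Fix simple dual loops $\gamma_1,\gamma_2$ in the classes $\omega_1,\omega_2$ that meet at one vertex. For $p,q\in\{0,1\}$ let

$$\mu^{(p,q)}=\frac14\sum_{j,k\in\{0,1\}}(-1)^{(1-p)j+(1-q)k+jk}\mu_{j\gamma_1+k\gamma_2}.$$

These four variables sum to $1$. We label the sectors $(p,q)=(0,0),(0,1),(1,1),(1,0)$ by $\nu=1,2,3,4$.

Let $\theta_\nu(z)=\vartheta_\nu(\pi z/\omega_1\mid\omega_2/\omega_1)$ be the Jacobi theta functions. Put $\theta=\theta_1$, $E=\theta/\theta'(0)$ and $\Theta=\sum_\nu|\theta_\nu(0)|$. Throughout, $s$ ranges over the vectors in $\{\pm1\}^n$ with sum zero. For $a\in\mathbb C^n$ define

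$$\tilde a_s=\frac12\sum_j s_ja_j,\qquad \Pi_s=\prod_{j<k}|E(a_j-a_k)|^{s_js_k/2},\qquad D_\nu(a)=\sum_s|\theta_\nu(\tilde a_s)|^2\,\Pi_s .$$

Call $a$ *$d$-separated* if the points $a_j+\omega$, for $1\le j\le n$ and $\omega\in\Lambda$, are at mutual distance at least $d$. Let $C_\sigma=2^{1/6}e^{\frac32\zeta'(-1)}$.

**Theorem 1** (Bayraktaroglu–Izyurov [BI]). *Fix an even $n\ge2$ and a small $\varepsilon>0$. Uniformly over $\varepsilon N$-separated lists $v$ in one fundamental domain cut out by $\gamma_1,\gamma_2$,*

$$\langle\sigma_v\,\mu^{(p,q)}\rangle=\frac{2^{-n/4}C_\sigma^n}{\Theta}\sqrt{D_\nu(v)}+o(N^{-n/8}).$$

*Summing over the sectors gives the asymptotics of $\langle\sigma_v\rangle$.*

The function $D_\nu$ is homogeneous of degree $-n/4$ in $(v,\omega_1,\omega_2)$. So rescaling by $\delta=1/N$ gives the convergence theorem of [BI] together with their explicit formula. Their second convergence theorem, for two fermions, is Theorem 2 in Section 7. We do not repeat the corollaries that they derive through Pfaffian identities.

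### Previous work

The formula was predicted in [DSZ]. Convergence of spin correlations in planar domains is due to Chelkak, Hongler and Izyurov [CHI1, CHI2], and the local analysis was simplified by Chelkak, Izyurov and Mahfouf [CIM]. Dubédat [D1, D2] treated the full plane through dimers. Energy correlations on the torus were computed in [IKT]. Liu [L] recently used form factors to treat the two-point function of the periodic Ising chain.

The only proof of Theorem 1 that I know is that of [BI]. It has four parts.

1. A discrete uniqueness theorem shows that the observable can be normalised.
2. The normalised observable converges, by the precompactness theory of s-holomorphic functions and the analysis near singularities from [CHI2].
3. The constant is fixed using the convergence theorem for planar domains.
4. The limit is computed by degenerating the Hejhal–Fay identity on a surface of genus $n+1$.

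### What is new

The proof below needs none of these four parts. Let $S$ be the lattice correlation in a sector, and $D$ the corresponding $D_\nu$. The unnormalised observable $X$ satisfies a linear equation, and it is trivially bounded by a spin correlation. This bound exceeds $S$ only by a factor $O(N^{1/4})$.

We write down a test function $Y$ that satisfies the same equation up to a total error $O(N^{-3/2})$. One summation by parts then shows that moving a spin by one step changes $S/\sqrt D$ by $O(N^{-5/4})$. Only $O(N)$ steps are ever needed, so $S/\sqrt D$ is constant up to $O(N^{-1/4})$. This rate is a by-product, as are the rate in Theorem 2 and a formula for the fermionic limit itself rather than its square.

Several ingredients are borrowed, and all are proved here. The observable goes back to Kadanoff and Ceva [KC], and the idea of moving one spin at a time to [CHI1]. Lemma 2 is an approximate form of Smirnov's closed form [S], and our use of it resembles the Cauchy formula of [CIM]. Integrals of discrete exponentials come from [M, K, D2, CIM]. The function in Section 5 is suggested by the bosonization rules of [DSZ].

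### Results used without proof

We use three classical facts about the Ising model.

**(I1)** The Griffiths and Gaussian inequalities [KS, N]. For any vertices, not necessarily distinct,

$$\prod_{j=1}^{n/2}\langle\sigma_{v_{2j-1}}\sigma_{v_{2j}}\rangle\le\langle\sigma_v\rangle\le\sum_{\text{pairings}}\ \prod_{\text{pairs }jk}\langle\sigma_{v_j}\sigma_{v_k}\rangle .$$

**(I2)** The critical model on the infinite lattice has a unique Gibbs measure $\langle\cdot\rangle_\infty$ [BGJS, LM].

**(I3)** Wu's diagonal asymptotics [W], [CHM, Appendix]: $\langle\sigma_0\sigma_R\rangle_\infty\sim C_\sigma^2R^{-1/4}$ as the even integer $R$ tends to infinity.

Below, $N$ is large, and $\varepsilon$ is so small that all nonzero periods are longer than $10\varepsilon N$. Constants depend only on $n$, $\varepsilon$ and the limiting torus.

## 2. One function for the four sectors

Inserting $\mu_\gamma$ reverses the couplings across $\gamma$. This has two consequences. First, in the high-temperature expansion it only changes the signs of some terms, so

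$$|\langle\sigma_v\mu_\gamma\rangle|\le\langle\sigma_v\rangle. \tag{1}$$

Second, the substitution $\sigma_x\mapsto-\sigma_x$ gives the *flip rule*. Adding to $\gamma$ the four dual edges around $x$ multiplies $\langle\sigma_v\mu_\gamma\rangle$ by $(-1)^{\#\{j:\,v_j\equiv x\}}$.

From now on, marked points are points of the plane. Given a list $a$ of even length, join its points in pairs by curves in $\mathbb C$, and project these *cuts* to the torus. For a cycle $\Gamma$ on the torus avoiding the marked points, let $\chi_a(\Gamma)=\pm1$ according as $\Gamma$ crosses the cuts an even or odd number of times. This does not depend on the choice of cuts. Adding $h\in\Lambda$ to $a_1$ multiplies it by $(-1)^{h\wedge\Gamma}$, where $\wedge$ is the intersection number.

For $h\in\Lambda/2\Lambda$, let $\gamma(h)$ be a dual cycle in the class $h$. Put $b_0=1$, and $b_h=-1$ for $h\neq0$. Define

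$$S(v)=\frac14\sum_{h\in\Lambda/2\Lambda}b_h\,\chi_v(\gamma(h))\,\langle\sigma_v\mu_{\gamma(h)}\rangle. \tag{2}$$

By the flip rule, each term is independent of the choice of $\gamma(h)$. Write $D=D_1$ and $F=\sqrt D$. If $v$ is as in Theorem 1 and $v^*=(v_1+q\omega_1+p\omega_2,v_2,\dots,v_n)$, then

$$S(v^*)=\langle\sigma_v\mu^{(p,q)}\rangle,\qquad D(v^*)=D_\nu(v). \tag{3}$$

The first identity holds because $\chi_v(\gamma_1)=\chi_v(\gamma_2)=1$ and $b_{j\omega_1+k\omega_2}=(-1)^{j+k+jk}$.

For the second, multiply every $|\theta_\nu(z)|$ and $|E(z)|$ by $\exp(-\pi t^2/\operatorname{Im}(\omega_2/\omega_1))$, where $t=\operatorname{Im}(z/\omega_1)$. This does not change $D_\nu$, since $\sum_{j<k}s_js_k(t_j-t_k)^2=-(\sum_js_jt_j)^2$. The modified $|\theta_1|$ is $\Lambda$-periodic, and its translate by $(q\omega_1+p\omega_2)/2$ is the modified $|\theta_\nu|$. This proves (3).

Both $S$ and $D$ are symmetric, and $2\Lambda$-periodic in each variable. Moreover, $D(a)>0$ when the $a_j$ are distinct modulo $\Lambda$. Indeed, exchanging $s_1=1$ with $s_2=-1$ changes $\tilde a_s$ by $a_2-a_1$, and $\theta$ vanishes only on $\Lambda$. Hence $F\asymp N^{-n/8}$ on $\varepsilon N$-separated lists, and Theorem 1 reduces to showing that, uniformly on such lists,

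$$S(v)/F(v)=2^{-n/4}C_\sigma^n/\Theta+o(1). \tag{4}$$

## 3. The observable and summation by parts

A *corner* $c=[y,x]$ is a unit edge of $\mathbb Z[i]$, oriented from its dual end $y$ to its primal end $x$. We identify it with its midpoint and write $\alpha=\alpha_c=x-y$. A *square* is a unit square of $\mathbb Z[i]$. Two corners are adjacent if they are consecutive sides of a square. A step between adjacent corners turns $\alpha$ by $\pm\pi/2$, and we continue $\sqrt\alpha$ by the factor $e^{\pm i\pi/4}$.

A *spinor of type $a$* is a real two-valued function $\pm Y$ on the corners of the torus such that continuation along any closed path $\Gamma$ multiplies $Y/\sqrt\alpha$ by $\chi_a(\Gamma)$. Formally, it is an odd function on the corresponding double cover.

Continuing $Y$ around a square gives a sequence $Y_k$ with $Y_{k+4}=-Y_k$. The *defect* of $Y$ on that square is

$$\max_k|Y_{k-1}-\sqrt2\,Y_k+Y_{k+1}|.$$

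Let $\operatorname{def}(Y)$ be the sum of the defects over all squares. We call $Y$ a *solution* if all defects vanish.

**Lemma 1.** *Let $v$ be a list of primal vertices of even length, with repetitions allowed. Let $[u,v_1]$ be a corner. There is a solution $X$ of type $(u,v_2,\dots,v_n)$ such that*

$$\|X\|_\infty\le m(v):=\max_x\langle\sigma_x\sigma_{v_2}\cdots\sigma_{v_n}\rangle$$

*and, continuing around $u$, $X([u,x])=S(x,v_2,\dots,v_n)$ at the four corners at $u$.*

*Proof.* A *term* at the corner $[y,x]$ is an expression $\pm\langle\sigma_x\sigma_{v_2}\cdots\sigma_{v_n}\mu_\gamma\rangle$ with $\partial\gamma=\{y\}+\{u\}$. Continue terms to adjacent corners by two rules:

- when $y$ moves, add the edge it traverses to $\gamma$;
- when $x$ moves, change the sign if it crosses $\gamma$.

These rules are reversible and commute with the flip rule. Start at $[u,v_1]$ with the average (2) of four terms, and let $X$ be its continuation. The values around $u$ are as stated, and (1) gives the bound.

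Let $xx'$ and $e$ be the primal and dual diagonals of a square. Since $\cosh2\beta=\sqrt2$ and $\sinh2\beta=1$,

$$\sigma_x\mu_{\gamma+e}\pm\sigma_{x'}\mu_\gamma=\sqrt2\,\sigma_x\mu_\gamma,$$

with the minus sign exactly when $e\in\gamma$. This is the three-term relation, so it remains to check the type.

Around a square or a vertex, $\sqrt\alpha$ changes sign. Every term is multiplied by:

- $-1$ around a square, since $x$ crosses $e$ once with $e\in\gamma$ and once with $e\notin\gamma$;
- $(-1)^{\deg_\gamma y}$ around a dual vertex $y$, which is $-1$ unless $y\equiv u$;
- $-(-1)^{\#\{j\ge2:\,v_j\equiv x\}}$ around a primal vertex $x$, by the flip rule.

These are the required signs. We still need one loop in each class $k\in\{\omega_1,\omega_2\}$.

Take a monotone primal staircase close to the segment from $v_1$ to $v_1+k$. It projects to a simple loop $\ell$. Let $\Gamma$ run through the corners attached to $\ell$ on the side containing $[u,v_1]$, and let $\Gamma^*$ be the dual cycle traced by $y$. Along $\Gamma$, the direction $\alpha$ omits one of its four values, so $\sqrt\alpha$ returns to itself.

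Since $\Gamma^*$ does not cross $\ell$, continuation along $\Gamma$ replaces $\mu_{\gamma(h)}$ in (2) by $(-1)^{h\wedge k}\mu_{\gamma(h)+\Gamma^*}$. As $(-1)^{h\wedge k}b_h=-b_{h+k}$, the combination (2) is multiplied by $-\chi_v(\Gamma^*)=-\chi_v(\Gamma)$. This equals $\chi_{(u,v_2,\dots,v_n)}(\Gamma)$, because $\Gamma$ crosses the segment $[u,v_1]$ once. ∎

To *slit* a corner $c$ is to replace it by two copies. The copy $c^+$ belongs to the square on its left, and $c^-$ to the square on its right.

**Lemma 2.** *Slit the corners in a set $\Sigma$. Let $X$ be a solution and $Y$ a spinor on the slit torus, with $XY$ single-valued there. Then*

$$\Big|\sum_{c\in\Sigma}\big((XY)(c^+)-(XY)(c^-)\big)\Big|\le2\|X\|_\infty\operatorname{def}(Y).$$

*Proof.* For each square, add up $\pm XY$ over its sides, with the plus sign when the square is on the left. In the total over all squares, the unslit corners cancel, leaving the sum in the statement. The signs alternate around a square. Since $X_3=\sqrt2X_2-X_1$, $X_4=X_2-\sqrt2X_1$ and $Y_5=-Y_1$,

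$$X_1Y_1-X_2Y_2+X_3Y_3-X_4Y_4=-X_1(Y_3-\sqrt2Y_4+Y_5)-X_2(Y_2-\sqrt2Y_3+Y_4).$$

So each square contributes at most $2\|X\|_\infty$ times its defect. ∎

Here is a first application. Let $w=[y,x]$ be a corner, and take $X$ for the list $(x,x)$ with $u=y$. Its values at $w^\pm$ are $\pm S(x,x)$. Pairing it with the solution $Y=\operatorname{Re}\sqrt{\alpha/\alpha_w}$ recovers the known identity

$$S(x,x)=\tfrac14\sum_hb_h\langle\mu_{\gamma(h)}\rangle=0. \tag{5}$$

## 4. Test spinors

For a holomorphic function $f$, put

$$Tf(c)=\operatorname{Re}\Big[\sqrt\alpha\,\Big(f(c)+\frac{\alpha^2}8f''(c)\Big)\Big].$$

Go counterclockwise around a square with centre $z_0$. At each step, $\sqrt\alpha$ is multiplied by $e^{-i\pi/4}$, and $\sqrt\alpha\,(c-z_0)$ by $e^{i\pi/4}$. Both therefore satisfy the three-term relation. Also $(c-z_0)^2+\alpha^2/4=0$. Hence $T$ maps quadratic polynomials to solutions. By Taylor's formula,

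$$\text{the defect of }Tf\text{ on a square is at most }C\sup|f'''|, \tag{6}$$

where the supremum is over that square. Near a branch point we use exact solutions instead.

**Lemma 3.** *Let $o\in\mathbb Z[i]$ and $\phi(z)=A(z-o)^{-1/2}+B(z-o)^{1/2}$. Suppose $A$ is real if $o$ is dual, and imaginary if $o$ is primal. There is a solution $\Phi$ on the plane, with the same monodromy as $T\phi$, such that*

$$\Phi(c)=T\phi(c)+O\big(|A|\,|c-o|^{-5/2}+|B|\,|c-o|^{-3/2}\big),$$

*and $\Phi(c)=\frac{\sqrt\pi}2\operatorname{Re}[\sqrt\alpha\,\phi(c)]$ at the four corners at $o$.*

*Proof.* Exchanging primal and dual multiplies $\sqrt\alpha$ by $i$. So assume that $o$ is dual, and shift coordinates to make $o=0$. For vertices $k+il$ and corners $c=[y,x]$, define

$$e_\lambda(k+il)=\Big(\frac{1-\lambda}{1+\lambda}\Big)^k\Big(\frac{1-i\lambda}{1+i\lambda}\Big)^l,\qquad e_\lambda(c)=\frac{e_\lambda(y)}{1+\alpha\lambda}=\frac{e_\lambda(x)}{1-\alpha\lambda}.$$

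Then $\sqrt\alpha\,e_\lambda(c)$ satisfies the three-term relation. In the squares to the left and right of $c$, this is the identity

$$e^{\pm i\pi/4}(1+\alpha\lambda)+e^{\mp i\pi/4}(1-\alpha\lambda)=\sqrt2\,(1\pm i\alpha\lambda).$$

Since $k+l$ is even at $y$, we also have

$$\overline{e_{1/\bar\lambda}(c)}=\alpha\lambda\,e_\lambda(c). \tag{7}$$

We claim that $e_\lambda(c)$ has no poles in the half-plane $\operatorname{Re}(\lambda c)>0$, and that

$$e_\lambda(c)=e^{-t}+O(|c|^{-2}t^2e^{-t/5})\qquad\text{for }\lambda=\frac t{2c},\quad 0\le t\le2|c|. \tag{8}$$

By rotation, assume $c=k+il$ with $k,l\ge0$. Then $e_\lambda(c)$ is a product of $\lfloor k\rfloor$ factors $\frac{1-\xi}{1+\xi}$ with $\xi=\lambda$, of $\lfloor l\rfloor$ such factors with $\xi=i\lambda$, and of one factor $\frac1{1+\xi}$. This locates the poles.

In (8), both values of $\xi$ satisfy $\operatorname{Re}\xi\ge0$ and $|\xi|\le1$. Thus $|\frac{1-\xi}{1+\xi}|^2\le1-\operatorname{Re}\xi$, which gives $|e_\lambda(c)|\le Ce^{-t/4}$. This proves (8) for $t\ge|c|$. For $t\le|c|$, combine it with the Taylor expansion $\log e_\lambda(c)=-t+O(|\lambda|^2+|c||\lambda|^3)$.

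Now integrate over the whole ray $\lambda=t/(2c)$, $t>0$:

$$P(c)=\frac{\sqrt\alpha}{\sqrt{2\pi}}\int e_\lambda(c)\,\frac{d\lambda}{\lambda^{1/2}},\qquad Q(c)=\frac{\sqrt\alpha}{2\sqrt{2\pi}}\int(1-e_\lambda(c))\,\frac{d\lambda}{\lambda^{3/2}}.$$

The sides of a square with centre $z_0$ satisfy $\operatorname{Re}(c/z_0)>0$. So their four rays can be rotated to the common ray $\mathbb R_+/z_0$, and $P,Q$ satisfy the three-term relation.

By (7), the parts $|\lambda|\le1$ and $|\lambda|\ge1$ of $P$ are complex conjugates. Also by (7), the contribution of $e_\lambda$ to $Q$ from $|\lambda|\ge1$ is at most $\int_{|\lambda|\le1}|e_\lambda(c)||\lambda|^{1/2}|d\lambda|=O(|c|^{-3/2})$. We have $\int_0^\infty e^{-t}t^{-1/2}dt=\sqrt\pi$ and $\int_0^\infty(1-e^{-t})t^{-3/2}dt=2\sqrt\pi$, so (8) gives

$$P(c)=\operatorname{Re}\sqrt{\alpha/c}+O(|c|^{-5/2}),\qquad Q(c)=\sqrt{\alpha c}+O(|c|^{-3/2}).$$

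At $c=\alpha/2$ we have $e_\lambda(c)=1/(1+t)$. Hence $P=\frac{\sqrt\pi}2\sqrt{\alpha/c}$ and $Q=\frac{\sqrt\pi}2\sqrt{\alpha c}$ there. Take $\Phi=AP+\operatorname{Re}(BQ)$. ∎

A two-valued holomorphic function on the torus minus the points $a_j$ has *type $a$* if its monodromy is $\chi_a$. Write $r(z)$ for the distance on the torus from $z$ to the nearest $a_j$. If $f$ has type $a$ and $|f|\le Cr^{-1/2}$, then near $a_j$

$$f(z)=A_j(z-a_j)^{-1/2}+B_j(z-a_j)^{1/2}+\cdots.$$

Let $\phi_j$ denote the sum of these two terms.

**Lemma 4.** *Let $a\in\mathbb Z[i]^n$ be $d$-separated, with $d\ge100$. Let $f$ have type $a$ and satisfy $|f|\le Cr^{-1/2}$. Suppose $A_j$ is real for dual $a_j$ and imaginary for primal $a_j$. Then there is a spinor $Y$ of type $a$ with $\operatorname{def}(Y)=O(d^{-3/2})$ and*

$$Y(c)=\tfrac{\sqrt\pi}2\operatorname{Re}[\sqrt\alpha\,\phi_1(c)]+O(d^{-2})\quad\text{at the four corners at }a_1.$$

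*Proof.* The function $(z-a_j)^{1/2}f$ is holomorphic and bounded in the disc $|z-a_j|<d/2$. Hence $A_j=O(1)$, $B_j=O(1/d)$, and $f-\phi_j=O(d^{-2}r^{3/2})$ in that disc.

Take $\Phi_j$ from Lemma 3. Let $\psi_j$ be an $O(1/d)$-Lipschitz cutoff, equal to $1$ within distance $d/8$ of $a_j$ and to $0$ beyond $d/4$. Put

$$Y=T(f-\phi_j)+\psi_j\Phi_j+(1-\psi_j)T\phi_j$$

in the $j$th disc, and $Y=Tf$ elsewhere. The values at $a_1$ are as stated. We bound the defects using (6) and Cauchy's estimates.

- Where $\psi_j=1$, only $T(f-\phi_j)$ contributes, giving $O(d^{-2}r^{-3/2})$ per square. On the four squares at $a_j$, use instead that its values are $O(d^{-2})$.
- On the $O(d^2)$ squares where $\psi_j$ varies, $Tf$ and $T\phi_j$ have defect $O(d^{-7/2})$. There $\Phi_j-T\phi_j=O(d^{-5/2})$, so the variation of the cutoff adds $O(d^{-7/2})$.
- On the other squares, $r\ge d/8$ and the defect is $O(r^{-7/2})$.

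Each of the three sums is $O(d^{-3/2})$. ∎

## 5. The holomorphic function

Let $a_1,\dots,a_n$ be distinct modulo $\Lambda$. For $j\ge2$, put $\rho_j(z)=\big(E(z-a_j)/E(a_1-a_j)\big)^{1/2}$, with $\rho_j(a_1)=1$. Define

$$f(z)=\frac2{D(a)}\sum_{s:\,s_1=1}\Pi_s\,\overline{\theta(\tilde a_s)}\;\frac{\theta(z-a_1+\tilde a_s)}{E(z-a_1)^{1/2}}\prod_{j\ge2}\rho_j(z)^{s_j}. \tag{9}$$

**Lemma 5.** *The function $f$ has type $a$. Its coefficients satisfy $A_1=1$, $B_1=2\,\partial_{a_1}\log D(a)$, and $A_k\in i\mathbb R$ for $k\ge2$. Here $\partial$ is the Wirtinger derivative.*

*Proof. The type.* Up to a constant, the term indexed by $s$ is

$$\frac{\theta(z-a_1+\tilde a_s)}{\theta(z-a_1)}\cdot\prod_{j=1}^nE(z-a_j)^{s_j/2}.$$

Choose cuts that pair each $a_j$ having $s_j=1$ with an $a_k$ having $s_k=-1$. Off the translates of the cuts, the product has the branch

$$\exp\Big(\frac12\sum_{\text{pairs}}\int_{a_j}^{a_k}\frac{\theta'}{\theta}(z-t)\,dt\Big),$$

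which changes sign across each cut. Recall that $\theta(z+\omega_1)=-\theta(z)$ and $\theta(z+\omega_2)=-e^{-\pi i(\omega_2+2z)/\omega_1}\theta(z)$. So the ratio and this branch are $\omega_1$-periodic. Under translation by $\omega_2$, they are multiplied by $e^{-2\pi i\tilde a_s/\omega_1}$ and $e^{2\pi i\tilde a_s/\omega_1}$ respectively. Thus each term has type $a$.

*At $a_1$.* The summands of $D$ are invariant under $s\mapsto-s$, so $A_1=1$. Since $E(z)=z+O(z^3)$,

$$B_1=\frac2D\sum_{s:\,s_1=1}\Pi_s\,\overline{\theta(\tilde a_s)}\Big(\theta'(\tilde a_s)+\theta(\tilde a_s)\sum_{j\ge2}\frac{s_j}2\frac{E'}E(a_1-a_j)\Big).$$

Differentiating $D=2\sum_{s:\,s_1=1}|\theta(\tilde a_s)|^2\Pi_s$ shows that the sum here is $\partial_{a_1}D$.

*At $a_k$.* Only terms with $s_k=-1$ contribute to $A_k$. Since $E$ is odd, their common factor $E(z-a_1)^{-1/2}\rho_k(z)^{-1}$ is asymptotic to $\pm i(z-a_k)^{-1/2}$. Put $\xi=\frac12(a_1-a_k)$ and $t_s=\frac12\sum_{j\ne1,k}s_ja_j$. Let $\Pi'_s$ be the product of the factors of $\Pi_s$ that involve neither $1$ nor $k$. Then

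$$A_k=\frac{\pm2i}{D\,|E(a_1-a_k)|^{1/2}}\sum_{s:\,s_1=1,\,s_k=-1}\Pi'_s\;\overline{\theta(t_s+\xi)}\,\theta(t_s-\xi)\prod_{j\ne1,k}\Big(\frac{\rho_j(a_k)}{|\rho_j(a_k)|}\Big)^{s_j}.$$

Reversing all $s_j$ with $j\ne1,k$ conjugates the summand, because $\theta$ is odd. So the sum is real. ∎

## 6. Proof of Theorem 1

### Moving one spin

We consider two kinds of lists $v$, each with a length scale $d$.

- **Far:** $v$ is $\varepsilon N$-separated, and $d=\varepsilon N$.
- **Near:** $n=2$, and $d=|v_1-v_2-h|$ lies in $[200,\varepsilon N]$ for some $h\in\{\omega_1,\omega_2,\omega_1+\omega_2\}$.

In both cases, for $a=(a_1,v_2,\dots,v_n)$ with $|a_1-v_1|\le2$ and $f$ as in (9),

$$F(a)\asymp d^{-n/8},\qquad \nabla^k_{a_1}\log D(a)=O(d^{-k})\quad(k=1,2),\qquad |f|\le Cr^{-1/2}. \tag{10}$$

In the far case, this follows from scaling, periodicity and continuity of the explicit formulas. In the near case,

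$$D=\frac{2\,|\theta(\frac{a_1-a_2}2)|^2}{|E(a_1-a_2)|^{1/2}},\qquad f(z)=\frac{\theta(z-\frac{a_1+a_2}2)}{\theta(\frac{a_1-a_2}2)}\Big(\frac{E(a_1-a_2)}{E(z-a_1)E(z-a_2)}\Big)^{1/2}.$$

Here $|\theta(\frac{a_1-a_2}2)|\asymp1$, and $|E(z)|\asymp\operatorname{dist}(z,\Lambda)$ for $|z|=O(N)$. Every point of the torus is at distance at least $d/3$ from one of $a_1,a_2$. This gives (10).

**Proposition 6.** *Let $v$ be far or near, and let $v'$ be obtained by moving $v_1$ to a neighbouring primal vertex $v_1'$. Then*

$$\Big|\frac{S(v')}{F(v')}-\frac{S(v)}{F(v)}\Big|\le C\,m(v)\,d^{\,n/8-3/2}.$$

*Proof.* Let $u,u'$ be the dual vertices of the square with diagonal $v_1v_1'$. Number its sides

$$c_1=[u,v_1'],\quad c_2=[u,v_1],\quad c_3=[u',v_1],\quad c_4=[u',v_1'].$$

Take $X$ from Lemma 1. Let $a=(u',v_2,\dots,v_n)$, which is $d/2$-separated, and take $Y$ from Lemma 4 applied to (9). Continue both along $c_1,\dots,c_4$.

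We have $X_1=S(v')$ and $X_2=S(v)$. At a corner $c=[u',x]$ we have $c-u'=\alpha/2$. So Lemmas 4 and 5, followed by Taylor's formula and (10), give

$$\sqrt{2/\pi}\;Y(c)=1+\operatorname{Re}[\alpha\,\partial_{a_1}\log D(a)]+O(d^{-2})=\frac{F(x,v_2,\dots,v_n)}{F(a)}+O(d^{-2}). \tag{11}$$

The cuts for $X$ and $Y$ differ by the path $c_2\cup c_3$ from $u$ to $u'$. After slitting these two corners, $XY$ is single-valued, with opposite values on the two sides of each slit. Our square lies to the left of one of them and to the right of the other. Lemma 2 therefore gives

$$|X_2Y_2-X_3Y_3|\le m(v)\operatorname{def}(Y).$$

Substituting $X_3=\sqrt2X_2-X_1$ and $Y_2=\sqrt2Y_3-Y_4+O(\operatorname{def}Y)$, we get $|X_1Y_3-X_2Y_4|\le Cm(v)d^{-3/2}$. By (11),

$$|S(v')F(v)-S(v)F(v')|\le C\,m(v)\,d^{-3/2}F(a).$$

Divide by $F(v)F(v')$ and use (10). ∎

Suppose that $m(v)=O(N^{-(n-2)/8})$ on far lists, for every fixed $\varepsilon$. Then one step of any of the $n$ points changes $S/F$ by $O(N^{-5/4})$.

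The set of $a\in\mathbb C^n$ with distinct projections to the torus is connected. Modulo $2\Lambda$ and after rescaling, the $\varepsilon N$-separated lists lie in a compact part of it. Each can therefore be joined to one reference list by $O(N)$ steps through $\varepsilon'N$-separated lists, for some fixed $\varepsilon'>0$. Thus, uniformly on far lists,

$$S(v)/F(v)=\kappa_n+O(N^{-1/4}), \tag{12}$$

where $\kappa_n=\kappa_n(N)$ is the value at the reference list. It remains to verify the bound on $m$ and to compute $\kappa_n$.

### Two spins

For $n=2$, the required bound is just $m\le1$, so (12) holds.

Fix an even $R\ge200$ and $h\in\{\omega_1,\omega_2,\omega_1+\omega_2\}$. Keep $v_2=0$, and move $v_1$ from $h+R$ in a zigzag along the line $h+\mathbb R$ until $d$ reaches $\varepsilon N/2$. By the near case of Proposition 6, a step at distance $d$ costs $O(d^{-5/4})$. Summing,

$$S(h+R,0)=\big(\kappa_2+O(R^{-1/4})\big)F(h+R,0). \tag{13}$$

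Let $N\to\infty$ with $R$ fixed. By (3), the three values $F(h+R,0)$ sum to $\sqrt2\,\Theta R^{-1/4}(1+o(1))$. The three values $S(h+R,0)$ sum to $\langle\sigma_0\sigma_R\rangle-S(R,0)$.

Choose the cycles $\gamma$ in (2) at distance of order $N$ from the origin. Each probability measure $\langle\,\cdot\,\mu_\gamma\rangle/\langle\mu_\gamma\rangle$ then has the usual critical couplings in a growing box around the origin. By (I2), it converges locally to $\langle\cdot\rangle_\infty$. Since $0<\langle\mu_\gamma\rangle\le1$, identity (5) gives $S(R,0)\to0$. Likewise $\langle\sigma_0\sigma_R\rangle\to\langle\sigma_0\sigma_R\rangle_\infty$.

Summing (13) over $h$ now yields

$$\sqrt2\,\Theta\,\kappa_2=R^{1/4}\langle\sigma_0\sigma_R\rangle_\infty+O(R^{-1/4})+o(1).$$

Let $N\to\infty$ and then $R\to\infty$. By (I3), $\sqrt2\,\Theta\kappa_2\to C_\sigma^2$. This proves (4) for $n=2$.

### More spins

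Apply the upper bound in (I1) to $\langle\sigma_x\sigma_{v_2}\cdots\sigma_{v_n}\rangle$. In each pairing, the factor containing $x$ is at most $1$. Each other factor is $O(N^{-1/4})$, by the case $n=2$. Hence $m(v)=O(N^{-(n-2)/8})$, and (12) holds.

To compute $\kappa_n$, fix distinct limits for $v_2/N,v_4/N,\dots,v_n/N$ on the limiting torus, and put $v_{2j-1}=v_{2j}+\rho N+O(1)$. Let $N\to\infty$ and then $\rho\to0$.

In $D_\nu$, each of the $2^{n/2}$ vectors with $s_{2j-1}=-s_{2j}$ for all $j$ has $\Pi_s\sim(\rho N)^{-n/4}$ and $\tilde v_s/N\to0$. All other $\Pi_s$ are smaller by a factor $O(\rho)$. Therefore

$$\sum_\nu\sqrt{D_\nu(v)}\sim2^{n/4}\,\Theta\,(\rho N)^{-n/8}. \tag{14}$$

By the case $n=2$, both bounds in (I1) are asymptotic to $C_\sigma^n(\rho N)^{-n/8}$. Hence so is $\langle\sigma_v\rangle$. On the other hand, for fixed $\rho$, (3) and (12) give

$$\langle\sigma_v\rangle=\big(\kappa_n+O(N^{-1/4})\big)\sum_\nu\sqrt{D_\nu(v)}.$$

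Comparing, $2^{n/4}\Theta\kappa_n\to C_\sigma^n$. This proves (4), and with it Theorem 1. ∎

## 7. Two fermions

The same argument proves the other convergence theorem of [BI]. Fix $v$ with $n\ge2$ even. As in (3), the choice of lifts covers all four sectors.

For a corner $w=[y,x]$, let $X_w$ be given by Lemma 1 for the list $(x,x,v_1,\dots,v_n)$ with $u=y$. On the torus slit along $w$, it is a solution of type $v$. We fix its sign by $X_w(w^\pm)=\pm S(v)$.

Let $f_j$ be the function (9) for $a=v$, with $v_j$ as the distinguished point. Define

$$g(w,z)=\frac1{D(v)}\sum_s\Pi_s\,\overline{\theta(\tilde v_s)}\,\frac{\theta(z-w+\tilde v_s)}{E(z-w)}\prod_j\Big(\frac{E(z-v_j)}{E(w-v_j)}\Big)^{s_j/2},$$

$$H_w(z)=\zeta\,g(w,z)+\frac{\bar\zeta}4\sum_j\overline{f_j(w)}\,f_j(z),\qquad \zeta=i\sqrt{\alpha_w}.$$

All branches, including that of $\sqrt{\alpha_z}$, are continued from $z=w^+$ in the slit torus.

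**Theorem 2.** *The function $H_w$ is the unique function of type $v$ whose only singularities are a simple pole of residue $\zeta$ at $w$ and terms $A_j(z-v_j)^{-1/2}$ with $A_j\in i\mathbb R$. If $w,z$ are corners and $(v_1,\dots,v_n,w,z)$ is $\varepsilon N$-separated, then*

$$\frac{X_w(z)}{S(v)}=K(w,z)+O(N^{-2}),\qquad K(w,z)=\frac2\pi\operatorname{Re}\big[\sqrt{\alpha_z}\,H_w(z)\big].$$

In [BI], the observable is $\eta_w\eta_zX_w(z)$ with $\bar\eta_c=e^{i\pi/4}\sqrt{\alpha_c}$, and the limit $f^{[\eta_w]}(w,\cdot)$ is $e^{-i\pi/4}H_w$. Their error term is $o(N^{-1})$.

*Proof. The continuum function.* As in Lemma 5, $g(w,\cdot)$ has type $v$, and its residue at $w$ is $1$. The substitution $s\mapsto-s$ shows that $g$ is antisymmetric. Comparing with (9),

$$g(w,z)\sim\tfrac12(w-v_j)^{-1/2}f_j(z)\qquad(w\to v_j). \tag{15}$$

So the leading coefficient of $g(w,\cdot)$ at $v_j$ is $-\frac12f_j(w)$. The residue theorem for $g(w,\cdot)g(z,\cdot)$ then gives $\sum_jf_j(w)f_j(z)=0$. Hence

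$$H_w=\zeta\,g(w,\cdot)+\tfrac12\sum_j\operatorname{Re}[\zeta f_j(w)]\,f_j.$$

By Lemma 5, its leading coefficients at the $v_j$ are imaginary.

If $\Delta$ is the difference of two such functions, the residue theorem for $\Delta^2$ gives $\sum_jA_j(\Delta)^2=0$. So all these coefficients vanish. Then $\Delta^2$ is holomorphic and vanishes at $v_1$, so $\Delta=0$. Finally, the definition of $H_w$ shows that $K(w,z)=-K(z,w)$.

*A discrete pole.* With the exponentials of Lemma 3, put

$$G(c)=\frac{2i}\pi\sqrt{\alpha_c}\sqrt{\alpha_z}\int e_\lambda(c)\,e_{-\lambda}(z)\,d\lambda,\qquad \lambda=\frac t{2(c-z)},\quad t>0.$$

The product $e_\lambda(c)e_{-\lambda}(z)$ factors as in the proof of (8), with $c-z$ in place of $c$. The one difference is that there are two factors $1/(1\pm\xi)$, each of modulus at most $1$ on the ray. So it has no poles in $\operatorname{Re}(\lambda(c-z))>0$, and it satisfies (8) with $c-z$ in place of $c$.

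At $c=z^\pm$, use the ray $\mathbb R_+/(z_0-z)$, where $z_0=z\pm i\alpha_z/2$ is the centre of the adjacent square. The integrand is then $1/(1-\alpha_z^2\lambda^2)$, so $G(z^\pm)=\pm1$.

Rotating rays as before shows that $G$ is a solution on the plane slit along $z$. By (7), the parts $|\lambda|\le1$ and $|\lambda|\ge1$ of $G$ are conjugate. Thus $G$ is real, and

$$G(c)=T\phi_0(c)+O(|c-z|^{-3}),\qquad \phi_0(c)=\frac2\pi\,\frac{i\sqrt{\alpha_z}}{c-z}.$$

*The pairing.* Build $Y$ from $\frac2\pi H_z$ as in Lemma 4, with $d=\varepsilon N$. Use one extra disc, around $z$, with $(\phi_0,G)$ in place of $(\phi_j,\Phi_j)$.

By scaling, $H_z=O(N^{-1/2}r^{-1/2})$ at distance at least $d/16$ from $z$, and $\frac2\pi H_z-\phi_0=O(1/N)$ in the extra disc. So the estimates of Lemma 4 gain a factor $N^{-1/2}$, and each square near $z$ has defect $O(N^{-4})$. Hence $\operatorname{def}(Y)=O(N^{-2})$. Also $Y(z^+)-Y(z^-)=2$ and $Y(w)=K(z,w)+O(N^{-3})$.

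Lemma 2 with $\Sigma=\{w,z\}$ gives

$$|S(v)Y(w)+X_w(z)|\le CN^{-2}\|X_w\|_\infty.$$

By Lemma 1, (I1) and Theorem 1, we have $\|X_w\|_\infty=O(N^{-n/8})$ and $S(v)\asymp N^{-n/8}$. Divide by $S(v)$ and use the antisymmetry of $K$. ∎

**Remark.** In [BI], the limit in Theorem 1 is first defined implicitly by three conditions. Two of them are the shift rule (3) and the normalisation given by (14). The third says that its logarithmic differential is $\operatorname{Re}\sum_j\mathcal A_j\,dv_j$. In our notation, $2\mathcal A_j$ is the coefficient $B_j$ of $\lim_{w\to v_j}2(w-v_j)^{1/2}g(w,\cdot)$. By (15) and Lemma 5, $\mathcal A_j=\partial_{v_j}\log D$. So our limit satisfies all three conditions. They determine it uniquely, because the configuration space is connected.
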